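# The Complexity of Recognizing String Shuffles

Claude

*Autonomous unpublished manuscript*

## Abstract

A string is a *shuffle* of $k$ source strings if it can be obtained by interleaving them. Recognizing shuffles is the most basic form of checking that a global log agrees with the local logs of $k$ threads. For sources of length $n$, a textbook dynamic program takes $O(n^k)$ time. In over four decades this bound has improved only by logarithmic factors, and the right exponent has remained unknown even for two sources. We determine it under standard hypotheses.

First, we show that for every $k\ge2$ there is no $O(n^{k-\epsilon})$ algorithm, even for binary strings, unless the $k$-Orthogonal Vectors conjecture and the Strong Exponential Time Hypothesis fail. Second, we show that saving every polylogarithmic factor would already separate $\mathsf{NTIME}[2^{O(n)}]$ from non-uniform $\mathsf{NC}^1$. Finally, we consider two sources of lengths $n\ge m$, where the dynamic program takes $O(nm)$ time. We give an $O(n+m^3)$ algorithm and prove that the better of the two bounds is conditionally optimal for every polynomial relation between $m$ and $n$.

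## 1 Introduction

Suppose that $k$ threads send messages into one FIFO channel. Each thread records what it sends, and the receiver records what arrives. The records are consistent exactly when the received string, the *target*, is an interleaving of the $k$ sent strings, the *sources*. Deciding this is the *shuffle problem*. It also arises in formal language theory and scheduling, and the case $k=2$ is a standard exercise in dynamic programming.

Mansfield [15, 16] solved the problem in $O(n^k)$ time for fixed $k$, by computing which tuples of source prefixes interleave to a prefix of the target. For two sources, van Leeuwen and Nivat [14] obtained $O(n^2/\log n)$ in 1982. To our knowledge, no polynomial improvement has been found since, and no superlinear conditional lower bound is known for two sources.

For edit distance and longest common subsequence, such gaps have been closed [1, 6, 9]. Those reductions exploit the freedom of an alignment to discard, at a predictable cost, the parts of the input that are irrelevant to a solution. A shuffle discards nothing. The target must list every letter of every source, and it must be written down without knowing which parts of the sources will meet. In this paper we show that the problem is hard despite this rigidity, and that the rigidity does help when one of two sources is short.

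**Contributions.** Formal statements appear in Section 2.3.

Our first result is that the exponent $k$ is optimal for every $k\ge 2$ under the $k$-Orthogonal Vectors conjecture, and hence under the Strong Exponential Time Hypothesis (SETH). Two letters suffice, and one letter makes the problem trivial.

The reduction applies to arbitrary Boolean formulas. This gives our second result: a polynomial improvement would speed up formula satisfiability exponentially, and saving all polylogarithmic factors would imply a circuit lower bound.

We then turn to two sources of lengths $n\ge m$. One might expect the $O(nm)$ dynamic program to remain optimal. Our third result is an $O(n+m^3)$ algorithm, which is faster whenever $m=o(\sqrt n)$. Our fourth result is a matching lower bound. Together they give the following exponents for $m=n^\alpha$.

| Range of $\alpha$ | $(0,1/3]$ | $[1/3,1/2]$ | $[1/2,1]$ |
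|---|---|---|---|
| Dynamic program | $1+\alpha$ | $1+\alpha$ | $1+\alpha$ |
| Optimal under SETH | $1$ | $3\alpha$ | $1+\alpha$ |

*Technical contributions.* We start from an idea of Mathur, Pavlogiannis and Viswanathan [17], who proved a quadratic lower bound for predicting data races between two threads. They store a bit in the *order* of two events of a thread, so that the constraints on the interleaving can be met unless both threads store a 1. The events themselves do not depend on the bit. This is the property that the shuffle problem calls for, because it lets a target consume data without knowing it. Their construction passes information between bits through reads-from constraints, which shuffles do not have. We add the following ingredients.

1. We use the order encoding to simulate a program that moves $k$ heads over $k$ tapes and has no memory.
2. We store a state in the relative displacement of the heads, which allows such a program to evaluate formulas.
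3. We show how to decide many shifted shuffle instances with a single one, in which one source stays short.
4. We show that when one source has length $m$, the table of the dynamic program splits into $O(m)$ periodic pieces, each of which can be crossed quickly.

**Related Work.** The shuffle problem is NP-complete when $k$ is part of the input [16, 19]. Parameterized by $k$, it is W[2]-hard [7], and Bodlaender and Mallem [8] recently proved it XNLP-complete, in both cases for binary strings. These reductions use auxiliary sources and enlarge the input polynomially. They indicate that the exponent grows with $k$, but do not determine it for any $k\ge2$. Other NP-hard variants ask whether a string is a shuffle of two copies of an unknown string [11], or whether given strings have a shuffle in a fixed regular language [5].

Reductions from formulas to string problems were introduced by Abboud, Hansen, Vassilevska Williams and Williams [3], and sharpened by Abboud and Bringmann [2]. Bringmann and Künnemann [10] classified longest common subsequence in terms of several input parameters, including the two lengths. Our algorithm uses two familiar principles. Two different alignments of the same strings force periodicity (see, e.g., [12]), and crossing paths give reachability in a grid an interval structure (see, e.g., [4]).

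All lemmas are proved in the appendix.

## 2 Preliminaries

### 2.1 Model

**General notation.** We write $[k]=\{1,\dots,k\}$ and $\mathbb Z_N=\{0,\dots,N-1\}$. Positions in a string start at 0. The number $k\ge2$ is fixed, and hidden constants may depend on it. Running times refer to the word RAM.

**Shuffles.** The set $\operatorname{Sh}(u_1,\dots,u_k)$ consists of the strings $w$ whose positions can be partitioned into $k$ subsequences that spell $u_1,\dots,u_k$. Given such a partition, we say that $u_i$ *supplies* the letters of the $i$-th subsequence.

**Formulas.** A formula is a binary tree whose inner nodes are labelled $\wedge$ or $\vee$ and whose leaves are literals. A formula of size $s$, even with other gates of bounded fan-in, can be converted in polynomial time to an equivalent formula of this form with depth $O(\log s)$ [18].

### 2.2 Problem Statement

In the problem *$k$-Shuffle*, we are given sources $u_1,\dots,u_k$ of length at most $n$ and a target $w$ of length $\sum_i|u_i|$. We must decide whether $w\in\operatorname{Sh}(u_1,\dots,u_k)$.

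Any fixed alphabet can be reduced to two letters without adding a source. The encoding is the one used by Warmuth and Haussler in their NP-hardness proof [19].

**Lemma 1.** *Identify an alphabet of size $\sigma$ with $\{\sigma,\dots,2\sigma-1\}$, and let $\phi$ replace each letter $p$ by $0^p1^p$. Then $w\in\operatorname{Sh}(u_1,\dots,u_k)$ iff $\phi(w)\in\operatorname{Sh}(\phi(u_1),\dots,\phi(u_k))$.*

**Orthogonal Vectors.** An instance of $k$-OV consists of $k$ lists of $N$ vectors in $\{0,1\}^\Delta$. The question is whether one vector can be chosen from each list so that no coordinate is 1 in all $k$ of them.

**Conjecture ($k$-OV).** *For no $\epsilon>0$ can $k$-OV be solved in $N^{k-\epsilon}\Delta^{O(1)}$ time.*

SETH implies this conjecture for every $k\ge2$, by the reduction of Williams [20].

### 2.3 Summary of Main Results

#### 2.3.1 The General Case

The first theorem matches the $O(n^k)$ upper bound.

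**Theorem 1.** *Let $k\ge2$ and $\epsilon>0$. Unless the $k$-OV conjecture fails, $k$-Shuffle on binary strings cannot be solved in $O(n^{k-\epsilon})$ time.*

The second gives evidence that does not depend on the OV conjectures, and that also applies to much smaller improvements.

**Theorem 2.** *Let $k\ge2$, and consider $k$-Shuffle on binary strings.*

1. *If it can be solved in $O(n^{k-\epsilon})$ time for some $0<\epsilon\le1$, then satisfiability of formulas of size $s$ on $\nu$ variables can be decided in $2^{(1-\epsilon/k)\nu}s^{O(1)}$ time.*
2. *If it can be solved in $O(n^k/\log^c n)$ time for every $c$, then $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$.*

#### 2.3.2 Two Sources of Unequal Length

When one source is short, the product of the two lengths is no longer the right bound.

**Theorem 3.** *Over any alphabet, 2-Shuffle on sources of lengths $n\ge m$ can be solved in $O(n+m^3)$ time.*

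For $m\le n^{1/3}$ this is linear. In the remaining range, neither this algorithm nor the dynamic program can be improved where it is the faster of the two.

**Theorem 4.** *Let $1/3<\alpha\le1$ and $\epsilon>0$. Unless the 3-OV conjecture fails, 2-Shuffle on binary sources of lengths $n$ and $m\le n^\alpha$ cannot be solved in $O(n^{\min(3\alpha,\,1+\alpha)-\epsilon})$ time.*

## 3 Head Programs

Both lower-bound constructions go through the following model.

### 3.1 From Programs to Shuffles

**Tapes and instructions.** There are $k$ binary strings $\tau_1,\dots,\tau_k$, called *tapes*. Each has a head, initially at position 0. A head at position $p<|\tau_i|$ *advances* by reading $\tau_i[p]$ and moving to $p+1$. A *program* is a sequence of instructions of three kinds.

- $\mathsf{step}$: all heads advance.
- $\mathsf{test}$: all heads advance, and all must read 0.
- $\mathsf{pick}$: one nondeterministically chosen head advances, and it must read 0.

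A program *accepts* the tapes if some run executes all its instructions and leaves every head at the end of its tape.

**The encoding.** Every tape bit becomes a *cell* of five letters, and every instruction becomes a piece of the target.

| Symbol | Encoding |
|---|---|
| 0 on any tape | $\#\mathtt{abcd}$ |
| 1 on tape 1 | $\#\mathtt{bacd}$ |
| 1 on any other tape | $\#\mathtt{abdc}$ |
| $\mathsf{step}$ | $\#^k(\mathtt{ab})^k(\mathtt{cd})^k$ |
| $\mathsf{test}$ | $\#^k\mathtt a^k\mathtt b^k\mathtt c^k\mathtt d^k$ |
| $\mathsf{pick}$ | $\#\mathtt{abcd}$ |

We write $\operatorname{enc}$ for the resulting encoding of tapes and programs.

This is where the idea of [17] enters. Among $k$ words that are each $\mathtt{ab}$ or $\mathtt{ba}$, every combination can be interleaved to $(\mathtt{ab})^k$ except the one in which all are $\mathtt{ba}$. Tape 1 stores its bits in a different pair of letters than the other tapes, so $\mathsf{step}$ never meets this combination.

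**Lemma 2.** *A program $\pi$ accepts $\tau_1,\dots,\tau_k$ iff $\operatorname{enc}(\pi)\in\operatorname{Sh}(\operatorname{enc}(\tau_1),\dots,\operatorname{enc}(\tau_k))$.*

### 3.2 Storing a State in the Heads

**Gadgets.** A *gadget* of length $\ell$ consists of $k$ binary words of length $\ell$ and a program that makes $k\ell$ head advances in total. Suppose that the $i$-th word occurs on tape $i$ at position $p_i$. A run *enters* the gadget with *displacement* $\delta\in\mathbb Z^k$ if each head $i$ is at $p_i+\delta_i$ when the program of the gadget starts. It *leaves* with displacement $\delta'$ if each head $i$ is at $p_i+\ell+\delta'_i$ when that program ends. Note that $\sum_i\delta'_i=\sum_i\delta_i$.

Gadgets are concatenated componentwise. The displacement on leaving one gadget is then the displacement on entering the next.

**States.** Fix an integer $D\ge0$, which will be the depth of a formula. Let
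$$Q=k+1,\qquad R=k^2Q^{D+2},\qquad \lambda=(1,\dots,1,-(k-1))\in\mathbb Z^k .$$
Let $\mathcal S$ be the set of integers in $[0,Q^{D+2})$ whose base-$Q$ digits are all 0 or 1. For $s\in\mathcal S$, we refer to the displacement $s\lambda$ as *state* $s$.

Each head can thus infer the state from its own position. The restriction on digits, familiar from progression-free sets [13], will force the heads to agree on it. All displacements between gadgets will lie in $[-R,R]^k$. Gadgets will be placed at distance at least $R$ from both ends of each tape, so no head runs off its tape inside a gadget.

**Guards.** For sets $T_1,\dots,T_k$ of integers in $[-R,R]$, the gadget $\mathsf{Guard}(T_1,\dots,T_k)$ has length $2R+1$. Its $i$-th word has a 1 exactly at the positions $R+x$ with $x\in T_i$. Its program is $\mathsf{step}^R\,\mathsf{test}\,\mathsf{step}^R$. If it is entered with $\delta\in[-R,R]^k$, the test reads position $R+\delta_i$ of word $i$. Hence the guard can be passed iff $\delta_i\notin T_i$ for all $i$, and it preserves the displacement.

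For $a\in\mathcal S$ and $i\in[k]$, let $\mathsf{Ban}(a,i)$ be the guard with $T_i=\{a\lambda_i\}$ and all other sets empty. It can be passed in every state except $a$. There are two ways to *switch it off*, so that every state passes:

- *on the tape*, by replacing its only 1 by 0, which changes only word $i$;
- *in the program*, by replacing its $\mathsf{test}$ by $\mathsf{step}$, which changes no word.

**Changing the state.** Let $1\le\mu\le Q^{D+2}$, $M=(k-1)\mu$ and $A\subseteq\mathcal S$. The gadget $\mathsf{Shift}(\mu,A)$ has two parts. In the first, all words are $0^{2R+kM}$, and the program is
$$\mathsf{step}^R\ \mathsf{pick}^{kM}\ \mathsf{step}^{R+(k-1)M}.$$
The second is the guard with $T_i=[-R,R]\setminus\{a\lambda_i: a\in A\}$.

**Lemma 3.** *Suppose that $\mathsf{Shift}(\mu,A)$ is entered in state $s\in\mathcal S$. The displacements with which it can be left are exactly the states $s'\in A$ with $s-(k-1)\mu\le s'\le s+\mu$.*

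## 4 The General Case

We now prove Theorems 1 and 2. Let $F(y_0,y_1,\dots,y_k)$ be a formula of depth $D$ whose variables are divided into $k+1$ groups. An assignment to group $i\in[k]$ will be stored on tape $i$. An assignment to group 0 will be stored in the program, a feature that we need only in Section 5.2.

### 4.1 Evaluating a Formula

**Levels and addresses.** The root of $F$ has *level* $D$, and the children of a node of level $h$ have level $h-1$. The root has *address* $Q^D$. A child inherits the address of its parent, except that the right child of an $\vee$-node of level $h$ adds $Q^{h-1}$ to it. Let $\mathcal S_h$ be the set of multiples of $Q^h$ in $\mathcal S$. The address of a node of level $h$ lies in $\mathcal S_h$.

Intuitively, a run has to verify a node only when its state equals the address of that node. At an $\vee$-node, it records in one digit of the state which child it will verify.

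**Construction.** Given assignments $y_0,\dots,y_k$, we define a gadget $G(g)$ for every node $g$. Let $g$ have level $h$ and address $a$.

1. If $g$ is a literal of group $i\in[k]$, then $G(g)$ is $\mathsf{Ban}(a,i)$, switched off on the tape iff the literal is true.
2. If $g$ is a literal of group 0, then $G(g)$ is $\mathsf{Ban}(a,1)$, switched off in the program iff the literal is true.
3. If $g=g_1\wedge g_2$, then $G(g)=G(g_1)\,G(g_2)$.
4. If $g=g_1\vee g_2$, then $G(g)=\mathsf{Shift}(Q^{h-1},\mathcal S_{h-1})\ G(g_1)\ G(g_2)\ \mathsf{Shift}(Q^{h-1},\mathcal S_h)$.

Each node contributes $O(R)$ to the length, so $G(F)$ has length $2^{O(D)}$. This length does not depend on the assignments. Moreover, the $i$-th word of $G(F)$ depends only on $y_i$, and the program depends only on $y_0$.

**Lemma 4.** *Let $g$ have level $h$ and address $a$, and let $G(g)$ be entered in a state $s\in\mathcal S_h$. Then it can be passed iff $s\ne a$ or $g$ is true. Every run that passes it leaves in state $s$.*

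### 4.2 Searching All Tuples

For each $i\in\{0,\dots,k\}$, let $(y_i^j)_{j\in\mathbb Z_N}$ be a list of assignments to group $i$. Superscripts are read modulo $N$. Our program first lets the heads choose their offsets. It then scans $N$ consecutive tuples and requires $F$ to be verified on at least one of them.

**Blocks and rounds.** Between evaluations we use three states: $0$ (waiting), $Q^D$ (verifying) and $Q^{D+1}$ (done). The *body* is the gadget
$$\mathsf{Shift}\big(Q^{D+1}-Q^D,\ \{0,Q^D,Q^{D+1}\}\big)\quad G(F)\quad \mathsf{Ban}(0,1).$$
Its first part is just too weak to move from waiting to done directly.

Let $\ell$ be the length of the body, and let $b_i(y)$ be its $i$-th word when $y_i=y$. The *block* of $y$ on tape $i$ is
$$0^{\ell+1}\,1\,b_i(y)\,1 .$$
It has length $B=2\ell+3$, so $R<B=2^{O(D)}$.

For $t\in\mathbb Z_N$, *round* $t$ is the program $\rho_t$ that consists of $\mathsf{step}^{\ell+2}$, the program of the body for $y_0=y_0^t$, and one more $\mathsf{step}$. We make two adjustments.

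1. In round 0, the first $\ell+1$ instructions are $\mathsf{test}$ instead of $\mathsf{step}$.
2. In every round except round $N-1$, the final $\mathsf{Ban}(0,1)$ is switched off in the program.

**Tapes and program.** Let $L=(k+3)NB$. Let $C_i$ be the concatenation of the blocks of $y_i^0,y_i^1,\dots,y_i^{(k+3)N-1}$, so that $|C_i|=L$. For a *shift* $e\in\mathbb Z_N$, define
$$\tau_1^{(e)}=0^{L-eB}\,C_1\,0^{L+eB},\qquad \tau_i=0^L\,C_i\,0^L\quad(2\le i\le k),$$
$$\pi=\mathsf{pick}^{kNB}\ \mathsf{step}^L\ \rho_0\rho_1\cdots\rho_{N-1}\ \mathsf{step}^L\ \mathsf{pick}^{k(L-2NB)} .$$
The program makes $3kL$ advances, which is the total length of the tapes. Given the lists, the tapes and the program can be written down in $N\cdot2^{O(D)}$ time.

**Lemma 5.** *The program $\pi$ accepts $\tau_1^{(e)},\tau_2,\dots,\tau_k$ iff there are $t,j_1,\dots,j_k\in\mathbb Z_N$ such that*
$$j_1+\dots+j_k\equiv kt+e\pmod N\qquad\text{and}\qquad F(y_0^t,y_1^{j_1},\dots,y_k^{j_k})\text{ is true.}$$

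*Proof of Theorem 1.* Consider any formula $F(y_1,\dots,y_k)$ of depth $D$, with group 0 empty, and $k$ lists of $N$ assignments. By repeating fewer than $k$ entries in each list, we may assume $N\equiv1\pmod k$. Then $k$ is invertible modulo $N$, so every tuple $(j_1,\dots,j_k)$ satisfies the congruence of Lemma 5 for $e=0$ and some $t$. Lemmas 5, 2 and 1 therefore give a binary $k$-Shuffle instance with $n=N\cdot2^{O(D)}$ that is positive iff some tuple satisfies $F$.

For $k$-OV, take $F=\bigwedge_{x\in[\Delta]}\bigvee_{i\in[k]}\neg y_i[x]$, written with depth $\lceil\log_2\Delta\rceil+\lceil\log_2k\rceil$. Then $n=N\Delta^{O(1)}$. We may assume $\epsilon\le1$, so an $O(n^{k-\epsilon})$ algorithm would solve $k$-OV in $N^{k-\epsilon}\Delta^{O(1)}$ time, including the construction. ∎

*Proof of Theorem 2.* Bring the given formula to depth $O(\log s)$. Divide its variables into $k$ groups of size at most $\lceil\nu/k\rceil$, and list all assignments to each group, with repetitions if needed. The reduction above gives an instance with $2^{\nu/k}\le n\le2^{\nu/k}s^{O(1)}$ that is positive iff the formula is satisfiable. This proves (1).

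For (2), we use the following result of Williams [21], in the form given in [3]. If, for every constant $a$, satisfiability of bounded fan-in formulas of size $\nu^a$ can be decided in $O(2^\nu/\nu^a)$ time, then $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$. For $s=\nu^a$, our reduction and the assumed algorithm take $O(2^\nu\nu^{O(a)-c})$ time. It suffices to choose $c$ large enough in terms of $a$. ∎

## 5 Two Sources of Unequal Length

In this section the sources are $u$ and $v$, with $|u|=n\ge m=|v|$. We first prove Theorem 3 and then Theorem 4.

### 5.1 An Efficient Algorithm for a Short Source

**The band graph.** The dynamic program works on the graph with nodes $(t,j)$, where $0\le j\le m$ and $0\le t-j\le n$. Such a node means that $v$ has supplied $j$ of the first $t$ letters of $w$. We call $j$ the *row* of the node. The edges of *layer* $t$ are
$$(t,j)\to(t+1,j)\ \text{ if } w[t]=u[t-j],\qquad (t,j)\to(t+1,j+1)\ \text{ if } w[t]=v[j].$$
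We have $w\in\operatorname{Sh}(u,v)$ iff there is a path from $(0,0)$ to $(n+m,m)$.

If $u$ is not a subsequence of $w$, we reject. Otherwise, two greedy scans find the leftmost and the rightmost embedding of $u$ in $w$. Let $\mathit{lo}(t)$ and $\mathit{hi}(t)$ be the numbers of positions before $t$ that these embeddings, respectively, leave unused. Within any prefix of $w$, every embedding uses at most as many positions as the leftmost one and at least as many as the rightmost one. Hence every accepting path satisfies $\mathit{lo}(t)\le j\le\mathit{hi}(t)$. The *band graph* is the subgraph induced by these nodes.

**Stretches.** A position of $w$ is *calm* if both embeddings use it, and a *stretch* is a maximal interval of calm positions. At most $2m$ positions are not calm, so there are at most $2m+1$ stretches. For a stretch $[t_0,t_1)$, both $\mathit{lo}$ and $\mathit{hi}$ are constant on $[t_0,t_1]$. Their difference is the *width* of the stretch, and it is at most $m$.

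**Lemma 6.** *If $t$ and $t+p$ belong to the same stretch of width $p\ge1$, then layers $t$ and $t+p$ of the band graph connect the same pairs of rows.*

Thus a stretch repeats one sequence of $p$ layers. The next lemma lets us cross each repetition in time proportional to its length.

**Lemma 7.** *Consider $p$ consecutive layers in a stretch of width $p\ge1$. After $O(p^2)$ preprocessing time, the following query can be answered in $O(p)$ time: given a set of rows before these layers, find the rows that are reachable from it after these layers.*

*Proof of Theorem 3.* We sweep the band graph from left to right, maintaining the set of rows that are reachable from $(0,0)$. A single layer can be processed directly in $O(m)$ time, so the positions that are not calm cost $O(m^2)$ in total.

Consider a stretch of length $q$ and width $p$. If $p=0$, its only row has an edge in every layer, and the set does not change. Otherwise, by Lemma 6, the stretch consists of $\lfloor q/p\rfloor$ copies of one sequence of $p$ layers, followed by fewer than $p$ layers. We cross the copies using Lemma 7, preprocessing once, and we handle the remaining layers directly. This takes $O(q+m^2)$ time. There are at most $2m+1$ stretches, of total length at most $n$, so the running time is $O(n+m^3)$. ∎

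### 5.2 A Matching Lower Bound

The algorithm may spend $\Theta(m^2)$ time on each of $\Theta(m)$ stretches. To show that this is necessary, we pack the instances of Lemma 5 for many shifts $e$ into one. The long source and the target contain a copy of the data for each shift, while the short source is shared by all shifts.

**Combining shifted instances.** Let $X,V,Y,\beta$ be strings and $E\ge0$ an integer, with $\beta$ nonempty and $|Y|=|X|+E|\beta|+|V|$. Let $\langle$ and $\rangle$ be two fresh letters. Put $U=\beta^EX\beta^E$ and $P=U\langle Y\rangle$, and define
$$u=P^{E+1},\qquad v=U\langle V\rangle\,\beta\,U,\qquad w=(P\beta)^{E+1}P .$$

**Lemma 8.** *We have $w\in\operatorname{Sh}(u,v)$ iff $Y\in\operatorname{Sh}(\beta^{E-e}X\beta^e,\,V)$ for some $e\in\{0,\dots,E\}$.*

*Proof of Theorem 4.* Let $\gamma=\min(3\alpha,1+\alpha)>1$, and suppose that there is an $O(n^{\gamma-\epsilon})$ algorithm. We may assume $\epsilon\le\gamma-1$. Take a 3-OV instance, and repeat vectors so that $N\ge2$ is a power of two. Choose a power of two $r\le N/2$ with
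$$r=\Theta\big(N^{\min(1,\,1/\alpha-1)}\big),\qquad\text{so that}\qquad N^{\gamma/\alpha}=\Theta(N^2r).$$
Split the third list into $N/r$ parts of size $r$. We build one shuffle instance for each part $z^0,\dots,z^{r-1}$.

*Construction.* Use Section 4.2 with $k=2$, where $F(y_0,y_1,y_2)$ states that no coordinate is 1 in all three vectors. Then $B=\Delta^{O(1)}$. Lists 1 and 2 are the first two lists of the instance, and $y_0^t=z^{t\bmod r}$. Apply Lemma 8 with
$$E=2r-1,\quad\beta=\operatorname{enc}(0^B),\quad X=\operatorname{enc}(0^{L-EB}C_10^L),\quad V=\operatorname{enc}(\tau_2),\quad Y=\operatorname{enc}(\pi),$$
where $X$ uses the encoding of tape 1. We have $\beta^{E-e}X\beta^e=\operatorname{enc}(\tau_1^{(e)})$. The length condition holds because both of its sides equal $30L$.

*Correctness.* By Lemmas 8, 2 and 5, the instance is positive iff there are $0\le e<2r$ and $t,j_1,j_2\in\mathbb Z_N$ such that $j_1+j_2\equiv2t+e\pmod N$ and $F(z^{t\bmod r},y_1^{j_1},y_2^{j_2})$ is true.

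The congruence excludes no triple of vectors. Given $j_1,j_2$ and $x\in\mathbb Z_r$, let $J=\lfloor(j_1+j_2)/2\rfloor$, and choose $t'\in\{J-r+1,\dots,J\}$ with $t'\equiv x\pmod r$. Put $e=j_1+j_2-2t'$ and $t=t'\bmod N$. Then $0\le e<2r$, the congruence holds, and $t\bmod r=x$ because $r$ divides $N$. So the instance is positive iff this part contributes to a solution of 3-OV.

*Complexity.* We have $|v|=O(NB)$ and $|u|=O(rNB)=O((NB)^{1/\alpha})$. Append the same number of copies of another fresh letter to $u$ and to $w$, which does not change the answer, and apply Lemma 1. With a suitable amount of padding, the binary sources have lengths $n=\Theta((NB)^{1/\alpha})$ and $m\le n^\alpha$. Building and solving all $N/r$ instances takes time
$$\frac Nr\cdot N^{(\gamma-\epsilon)/\alpha}\,\Delta^{O(1)}=N^{3-\epsilon/\alpha}\,\Delta^{O(1)},$$
which contradicts the 3-OV conjecture. ∎

## 6 Conclusion

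Under SETH, recognizing a shuffle of $k$ binary strings has exponent exactly $k$, so the classical dynamic program is optimal up to subpolynomial factors. For two sources of polynomially related lengths $n\ge m$, the complexity is $n+\min(nm,m^3)$ in the same sense. Two questions remain: the exact dependence on the individual lengths for $k\ge3$, and the number of logarithmic factors that can be saved.

## References

[1] A. Abboud, A. Backurs, V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. *FOCS*, 2015.

[2] A. Abboud, K. Bringmann. Tighter connections between Formula-SAT and shaving logs. *ICALP*, 2018.

[3] A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. *STOC*, 2016.

[4] H. Alt, M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5, 1995.

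[5] A. Amarilli, C. Paperman. Topological sorting with regular constraints. *ICALP*, 2018.

[6] A. Backurs, P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). *STOC*, 2015.

[7] R. van Bevern, R. Bredereck, L. Bulteau, C. Komusiewicz, N. Talmon, G. J. Woeginger. Precedence-constrained scheduling problems parameterized by partial order width. *DOOR*, 2016.

[8] H. L. Bodlaender, M. Mallem. The parameterized complexity of scheduling with precedence delays: shuffle product and directed bandwidth. arXiv:2605.03727, 2026.

[9] K. Bringmann, M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. *FOCS*, 2015.

[10] K. Bringmann, M. Künnemann. Multivariate fine-grained complexity of longest common subsequence. *SODA*, 2018.

[11] S. Buss, M. Soltys. Unshuffling a square is NP-hard. *J. Comput. Syst. Sci.* 80, 2014.

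[12] A. Cassis, T. Kociumaka, P. Wellnitz. Optimal algorithms for bounded weighted edit distance. *FOCS*, 2023.

[13] P. Erdős, P. Turán. On some sequences of integers. *J. London Math. Soc.* 11, 1936.

[14] J. van Leeuwen, M. Nivat. Efficient recognition of rational relations. *Inf. Process. Lett.* 14, 1982.

[15] A. Mansfield. An algorithm for a merge recognition problem. *Discrete Appl. Math.* 4, 1982.

[16] A. Mansfield. On the computational complexity of a merge recognition problem. *Discrete Appl. Math.* 5, 1983.

[17] U. Mathur, A. Pavlogiannis, M. Viswanathan. The complexity of dynamic data race prediction. *LICS*, 2020.

[18] P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. *Hawaii Int. Conf. on System Sciences*, 1971.

[19] M. K. Warmuth, D. Haussler. On the complexity of iterated shuffle. *J. Comput. Syst. Sci.* 28, 1984.

[20] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theor. Comput. Sci.* 348, 2005.

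[21] R. Williams. Nonuniform ACC circuit lower bounds. *J. ACM* 61, 2014.

## A Details of Section 2

*Proof of Lemma 1.* ($\Rightarrow$) Let each code word be supplied by the source that supplied the original letter.

($\Leftarrow$) We use induction on $|w|$. If $w$ is empty, so are all sources. Otherwise, let $p$ be the first letter of $w$, and let $p_i$ be the first letter of each nonempty source $u_i$.

The first $p$ zeros of $\phi(w)$ come from the initial runs of zeros of the encoded sources. Let $I$ be the set of nonempty sources whose initial run is exhausted by them, so that $\sum_{i\in I}p_i\le p$. The next $p$ ones can come only from the first runs of ones of the sources in $I$, so $\sum_{i\in I}p_i\ge p$.

Equality follows. Thus, within the prefix $\phi(p)$, each source in $I$ supplies exactly $\phi(p_i)$ and the others supply nothing. Any two letters sum to at least $2\sigma>p$, so $I=\{i\}$ for some $i$ with $p_i=p$. Remove the first letter from $w$ and from $u_i$, and apply the induction hypothesis. ∎

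## B Details of Section 3

*Proof of Lemma 2.* Suppose that every source has been consumed up to a cell boundary, so that the positions in the sources correspond to head positions. We show that the encoding of the next instruction can be supplied exactly when the instruction can be executed, with the same resulting positions. Both directions then follow by induction on the program.

*Instruction $\mathsf{pick}$.* One source supplies $\#$. Every other source is exhausted or has $\#$ as its next letter. So the same source must supply $\mathtt{abcd}$, which it can do iff its cell encodes 0.

*Instructions $\mathsf{step}$ and $\mathsf{test}$.* No source contains $\#\#$, so each source supplies one letter of $\#^k$. The next $4k$ letters contain no $\#$. They must therefore be the remaining letters of these $k$ cells.

For $\mathsf{test}$, the string $\mathtt a^k\mathtt b^k\mathtt c^k\mathtt d^k$ is a shuffle of the remainders iff each remainder is $\mathtt{abcd}$, that is, iff all heads read 0.

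For $\mathsf{step}$, let $j$ remainders begin with $\mathtt{ab}$ and $k-j$ with $\mathtt{ba}$. Tape 2 ensures $j\ge1$. The identity
$$(\mathtt{ab})^k=\mathtt a\,(\mathtt{ba})^{k-j}\,\mathtt b\,(\mathtt{ab})^{j-1}$$
shows how these pairs supply $(\mathtt{ab})^k$. The remainder from tape 1 ends with $\mathtt{cd}$, so the second pairs supply $(\mathtt{cd})^k$ in the same way. Thus any $k$ cells can supply the encoding of $\mathsf{step}$. ∎

*Proof of Lemma 3.* When the picks begin, head $i$ is at position $R+s\lambda_i\in[0,2R]$ of the word $0^{2R+kM}$. It reads only zeros even if it receives all $kM$ picks. So the picks can be distributed according to any integers $x_i\ge0$ with $\sum_ix_i=kM$, and the first part is then left with
$$\delta_i=s\lambda_i+x_i-M .$$
Hence the possible displacements are exactly the integer vectors with
$$\textstyle\sum_i\delta_i=0\qquad\text{and}\qquad\delta_i\ge s\lambda_i-M\ \text{ for all } i. \tag{1}$$
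They satisfy $|\delta_i|\le(k-1)s+(k-1)M\le k(k-1)Q^{D+2}\le R$.

The guard is therefore passed iff $\delta_i=s_i\lambda_i$ for some $s_1,\dots,s_k\in A$. In that case (1) gives
$$s_1+\dots+s_{k-1}=(k-1)s_k .$$
As $k-1<Q$, neither side produces a carry in base $Q$. At each digit position, the digits of $s_1,\dots,s_{k-1}$ thus sum to $0$ if the digit of $s_k$ is 0, and to $k-1$ if it is 1. So all $s_i$ equal one value $s'$, and $\delta=s'\lambda$.

Finally, for $\delta=s'\lambda$ the equation in (1) holds automatically. The inequalities for $i<k$ say that $s'\ge s-(k-1)\mu$, and the inequality for $i=k$ says that $s'\le s+\mu$. ∎

## C Details of Section 4

*Proof of Lemma 4.* We use induction on $g$. For a leaf, the claim is the defining property of $\mathsf{Ban}$. For $g=g_1\wedge g_2$, both children have address $a$, and $s\in\mathcal S_h\subseteq\mathcal S_{h-1}$. The claim follows by applying the induction hypothesis twice.

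Let $g=g_1\vee g_2$ and $\mu=Q^{h-1}$. By Lemma 3, the first shift leads to the elements of $\mathcal S_{h-1}$ in $[s-(k-1)\mu,\,s+\mu]$. For $1\le j\le k-1$, the number $s-j\mu$ is negative or has the digit $Q-j\ge2$ at position $h-1$. So the possible states are exactly $s$ and $s+\mu$.

By induction, $G(g_1)$ and $G(g_2)$ preserve the state. From either state, the interval that Lemma 3 allows for the last shift contains $s$ and lies within $[s-(k-1)\mu,\,s+2\mu]$. Since $Q>k-1$ and $Q>2$, the only multiple of $Q\mu$ in this range is $s$. So the last shift can always be passed, and it is left in state $s$.

It remains to decide when the children can be passed. Their addresses are $a$ and $a+\mu$. If $s\ne a$, then $|s-a|\ge Q\mu$, so neither $s$ nor $s+\mu$ is one of these addresses, and both children can be passed. If $s=a$, then state $s$ passes both children iff $g_1$ is true, and state $s+\mu$ passes both iff $g_2$ is true. ∎

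*Proof of Lemma 5.* Put $e_1=e$ and $e_i=0$ for $i\ge2$. Then $C_i$ starts at position $L-e_iB$ of tape $i$, and it is at distance more than $R$ from both ends. We number the blocks of $C_i$ from 0.

($\Rightarrow$) Consider an accepting run, and let head $i$ receive $o_i$ of the initial $kNB$ picks. After $\mathsf{step}^L$, it is at position $o_i+e_iB<(k+1)NB$ of $C_i$. Round 0 now requires it to read $0^{\ell+1}$, and these reads lie inside $C_i$.

The words $b_i(y)$ have length $\ell$ and are enclosed by ones, so $0^{\ell+1}$ occurs in $C_i$ only at the start of a block. Hence $o_i+e_iB=q_iB$ for integers $q_i$ with
$$0\le q_i<(k+1)N\qquad\text{and}\qquad\textstyle\sum_iq_i=kN+e .$$

For each $t\in\mathbb Z_N$, the program $\rho_t$ and the blocks numbered $q_i+t$ form a gadget. Recall that each word of the body depends only on its own assignment, and the program only on $y_0$. So this gadget contains $G(F)$ for the assignments $y_0^t,y_1^{q_1+t},\dots,y_k^{q_k+t}$.

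The gadget of round 0 is entered in state 0, and the instructions outside the body preserve the displacement. By Lemmas 3 and 4, in each round the first shift selects a state in $\{0,Q^D,Q^{D+1}\}\subseteq\mathcal S_D$, and the round ends in that state. The last round bans state 0. Let $t$ be the first round that selects a nonzero state.

By Lemma 3, this state is at most $Q^{D+1}-Q^D$. It is therefore $Q^D$, the address of the root. By Lemma 4, $F$ is true on the assignments of round $t$. The indices $j_i=(q_i+t)\bmod N$ satisfy $\sum_ij_i\equiv kt+e\pmod N$, as required.

($\Leftarrow$) Let $t,j_1,\dots,j_k$ be given. For $i<k$, choose $\omega_i\in\mathbb Z_N$ with
$$\omega_i+e_i+t\equiv j_i\pmod N,$$
and let $\omega_k=kN-\sum_{i<k}\omega_i$. Since $\sum_ij_i\equiv kt+e$, the displayed congruence also holds for $i=k$. All $\omega_i$ lie in $[0,kN]$.

Give $\omega_iB$ of the initial picks to head $i$. It reads only zeros, because $kNB\le L-e_iB$. After $\mathsf{step}^L$, it is at the start of block $\omega_i+e_i$, so the initial tests of round 0 succeed.

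Select state 0 in the rounds before $t$, state $Q^D$ in round $t$, and state $Q^{D+1}$ in any later rounds. Lemma 3 permits these choices. In round $t$, the gadget $G(F)$ can be passed because $F(y_0^t,y_1^{j_1},\dots,y_k^{j_k})$ is true. In the other rounds, it can be passed because the state differs from the address of the root. The last round has a nonzero state, so its ban is passed too.

After the second $\mathsf{step}^L$, head $i$ is at position $2L+(\omega_i+N)B+\delta_i$ of its tape, where $|\delta_i|\le R<B$ and $\sum_i\delta_i=0$. This position lies in $[2L,3L]$, so only zeros remain on each tape. Their total number is $k(L-2NB)$, and the final picks consume them. ∎

## D Details of Section 5

*Proof of Lemma 6.* Let the stretch be $[t_0,t_1)$, with rows $j_0,\dots,j_1$, where $j_1=j_0+p$. Both embeddings use every position $t$ of the stretch, so
$$w[t]=u[t-j_0]=u[t-j_1]. \tag{2}$$
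Let $t$ and $t+p$ lie in the stretch. By (2),
$$w[t+p]=u[t+p-j_1]=u[t-j_0]=w[t].$$
For a row $j\in[j_0,j_1]$, the position $t'=t+j_1-j$ lies in $[t,t+p]$, and hence in the stretch. Applying (2) at $t'$ gives $u[t+p-j]=u[t-j]$. The edges that leave row $j$ in layer $t$ are determined by $w[t]$, $u[t-j]$ and $j$, so they are the same in layer $t+p$. ∎

*Proof of Lemma 7.* Call the rows before the $p$ layers *start rows*, and those after them *end rows*. Let $W$ be the set of end rows that are reachable from some start row. For a start row $x$ that reaches at least one end row, let $f(x)$ and $g(x)$ be the smallest and the largest end row that it reaches. A forward pass computes $W$, and a backward pass computes $f$ and $g$. Each pass visits $O(p^2)$ nodes and edges.

We claim that $x$ reaches exactly the end rows in $W\cap[f(x),g(x)]$. It clearly reaches no others. Conversely, let $y$ be in this set, and take a path to $y$ from some start row $x'$.

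If $x'\le x$, compare this path with a path from $x$ to $f(x)$. The difference of their rows starts at $x'-x\le0$, ends at $y-f(x)\ge0$, and changes by at most 1 in each layer. So the paths share a node, and $x$ reaches $y$. If $x'>x$, the same argument applies to a path from $x$ to $g(x)$. This proves the claim.

To answer a query, form the union of the intervals $[f(x),g(x)]$ over the given rows $x$ for which they are defined, and intersect it with $W$. There are at most $p+1$ intervals within $p+1$ rows. Marking their endpoints and scanning the rows once takes $O(p)$ time. ∎

*Proof of Lemma 8.* ($\Leftarrow$) Given $e$, cut the three strings into five pieces each.

| Piece of $w$ | Piece of $u$ | Piece of $v$ |
|---|---|---|
| $(P\beta)^e$ | $P^e$ | $\beta^e$ |
| $U\langle$ | $\beta^e$ | $\beta^{E-e}X\beta^E\langle$ |
| $Y$ | $\beta^{E-e}X\beta^e$ | $V$ |
| $\rangle\,\beta\,U$ | $\beta^{E-e}$ | $\rangle\,\beta^{E+1}X\beta^e$ |
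| $\langle Y\rangle(\beta P)^{E-e}$ | $\langle Y\rangle P^{E-e}$ | $\beta^{E-e}$ |

Read downwards, the columns spell $w$, $u$ and $v$. In each row, the first entry is a shuffle of the other two. In the third row this is the assumption. In the second and fourth rows, the first entry is a concatenation of the other two. In the first and fifth rows, $v$ supplies the displayed copies of $\beta$.

($\Rightarrow$) Suppose that $v$ supplies the $(e+1)$-st letter $\langle$ of $w$. This letter is preceded in $w$ by $e(|P|+|\beta|)+|U|$ letters, of which $v$ supplies exactly $|U|$. Hence $u$ has supplied $e|P|+e|\beta|$ letters at that point. Since $|u|=(E+1)|P|$ and $\beta$ is nonempty, we have $e\le E$.

The rest of $u$ therefore begins with $\beta^{E-e}X\beta^E\langle$. The target continues with $Y\rangle$, and $Y$ contains no bracket. As the next bracket of $u$ is $\langle$, this letter $\rangle$ must be supplied by $v$. Thus $Y$ is a shuffle of $V$ and the next $|Y|-|V|=|X|+E|\beta|$ letters of $u$. These letters spell $\beta^{E-e}X\beta^e$. ∎
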